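# Weighted matrix completion with a prior subspace: a counterexample and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The aim of this note was to simplify the proof of the main theorem of López's *Near-Optimal Weighted Matrix Completion* [1]. That cannot be done for the theorem as stated, because **it is false in both of its weight ranges**. We give elementary counterexamples and prove two corrected versions. The first keeps the hypotheses and the error bound and changes the objective. The second keeps the objective and has a bias term, which we show is necessary. Both follow from one short proposition, whose only nonelementary input is the matrix Bernstein inequality.

## 1. The claim and previous work

Matrices are complex and of size $n_1\times n_2$, with $n:=n_1\ge n_2$ and $n\ge2$. We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms, and $\langle X,Y\rangle=\operatorname{tr}X^*Y$. The largest modulus of an entry is $\|X\|_\infty$, and the largest Euclidean norm of a row or column is $\|X\|_{\infty,2}$.

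Let $\Omega$ be a uniformly random set of $m\ge1$ positions, and let $P_\Omega X\in\mathbb C^m$ list the entries of $X$ on $\Omega$. Put
$$N=n_1n_2,\qquad p=m/N,\qquad \ell=\log n>\tfrac12 .$$
Fix a subspace $T\ne\{0\}$ of matrices, with orthogonal projection $P_T$, and set
$$\rho=\max_{X\in T}\operatorname{rank}X,\qquad 
M_0=\frac{n_2}{\rho}\max_{X\in T,\ \|X\|\le1}\|X\|_{\infty,2}^2,\qquad 
M_1=\frac N\rho\max_{X\in T,\ \|X\|_F\le1}\|X\|_\infty^2 .$$

We observe $P_\Omega D+d$, where $D$ is fixed and $\|d\|_2\le\eta$. Call $X$ *feasible* if $\|P_\Omega(X-D)-d\|_2\le\eta$. Then $D$ is feasible, and every feasible $X$ satisfies $\|P_\Omega(X-D)\|_2\le2\eta$.

For $0<\omega\le1$, let $W=\omega P_T+P_{T^\perp}$, and let $D^\omega$ be a feasible minimizer of $\|WX\|_*$. With $D_\rho$ a best rank-$\rho$ approximation of $D$, put
$$\tau=\|D-D_\rho\|_*+\|P_{T^\perp}D_\rho\|_*,\qquad L=\sqrt{\ell/p},\qquad f=\min\{\omega L,1\}.$$

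Here is the main theorem of [1, §2], with its three error constants merged into one.

> **Claim.** There are universal constants $c_0,c,c'$ with the following property. Suppose that either
> $$m\ge c_0M_1\rho\,\ell^3\quad\text{and}\quad 0<\omega\le\sqrt{M_1/N}\,\log(n_1+n_2),\tag{I}$$
> or
> $$m\ge c_0\max\{M_0,\sqrt{M_1}\}\,\omega n\rho\,\ell^2\quad\text{and}\quad(8\rho\ell)^{-1/2}\le\omega\le1.\tag{II}$$
> Then, with probability greater than $1-c'/n$,
> $$\|D^\omega-D\|_F\le c f\Big[(L+\omega^{-1})(\tau+\eta)+\omega L^2\sqrt\rho\,\eta\Big].\tag{1}$$

In particular, the Claim asserts exact recovery when $D\in T$ and $\eta=0$. All references to [1] are to the arXiv text; I have not compared the body of the journal version. I know of no other proof of the Claim and no earlier correction.

**Previous results.** Without a prior, nuclear norm minimization recovers a $\mu$-incoherent matrix of rank $r$ from $O(\mu nr\log^2n)$ entries. This is due to Chen [6], following [2, 4, 5]. A recent preprint of Hariri [7] reduces the count to $O(\mu nr\log n)$. Eftekhari, Yang and Wakin [8] saved a logarithm using good priors and a different weighted objective.

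Cohen, Davenport and Leviatan [9] showed that least squares on a fixed subspace is stable, in the present notation, from $O(M_1\rho\log n)$ independent samples. Separate nuclear penalties on a prior component and a residual appear in [10, 11]. Yang and Ma [12] treat inexact row and column priors by a nonconvex method.

Our counterexamples contradict none of these results. Nor do they contradict the unweighted theorem in the introduction of [1].

## 2. What is new

### The Claim is false

**Theorem 1.** Let $n_1=n_2=n$, $1\le r\le n$, $\eta=0$ and $0<\omega\le1$.

**(a)** Let $D=\operatorname{diag}(I_r,0)$ and $T=\mathbb CD$. Let $q$ be the fraction of the $r$ nonzero entries of $D$ that are observed. Every minimizer satisfies
$$\|D^\omega-D\|_F\ge\frac{\omega(1-q)}{q+\omega(1-q)}\,\|D\|_F.\tag{2}$$
Consequently the Claim fails under (I) and under (II), for every choice of constants.

**(b)** There are $U,V\in\mathbb C^{n\times r}$, with orthonormal columns and all entries of modulus $n^{-1/2}$, such that the following holds. Let $D=UV^*$, and let $T$ be either of
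$$T_1=\{UCV^*:C\text{ diagonal}\},\qquad T_2=\{UCV^*:C\in\mathbb C^{r\times r}\}.$$
Then $D$ is not a minimizer for any $\Omega$ with $|\Omega|<nr$.

The spaces $T_1$ and $T_2$ are the two leading examples of [1]. Here $M_1=1$ and $M_1=r$ respectively, so the Claim promises recovery from $O(r\ell^3)$ and $O(r^2\ell^3)$ entries. In fact every positive weight needs at least $nr$.

### Same hypotheses and bound, corrected objective

For a subspace $S$, let $\operatorname{dist}(X,S)=\min_{A\in S}\|X-A\|_*$. For $\lambda>0$ define the norm
$$\Phi_\lambda(X)=\operatorname{dist}(X,T)+\lambda\operatorname{dist}(X,T^\perp).$$
Minimizing it over feasible matrices is a semidefinite program. One sampling condition will cover all weights:
$$m\ge320\,\ell\,\max\Big\{M_1\rho,\ \ \lambda\rho\sqrt{M_1N},\ \ \lambda^2M_0\rho n\Big\}.\tag{S}$$
For $\lambda\le\sqrt{M_1/N}$ this is just $m\ge320M_1\rho\log n$, because $M_0\rho\le n_2$.

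**Theorem 2.** Let $T$ and $D$ be arbitrary, and assume (S). With probability at least $1-2/n$, every feasible minimizer $\widehat X$ of $\Phi_\lambda$ satisfies
$$\|\widehat X-D\|_F\le p^{-1/2}\Big(12\operatorname{dist}(D,T)+9\eta+24\lambda\sqrt{\rho/p}\;\eta\Big).\tag{3}$$

**Corollary 3.** With $c_0=1280$, each of (I) and (II) implies (S) for all $0\le\lambda\le\omega$. The Claim is true, with $c=48$ and $c'=3$, if its objective is replaced by $\Phi_\lambda$, where

- under (I), $\lambda$ is any number in $(0,\omega]$;
- under (II), $\lambda$ is any number in $(0,f\omega]$.

Under (II) one may also take $\lambda=\omega$. Then (1) holds with the factor $f$ removed from its last term only, which changes nothing if $f=1$ or $\eta=0$.

### Same objective, corrected bound

**Theorem 4.** Let $T$ and $D$ be arbitrary, and let $0<\omega\le1$.

**(a)** Suppose $m\ge320M_1\rho\ell$. With probability at least $1-2/n$, every minimizer satisfies
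$$\|D^\omega-D\|_F\le6p^{-1/2}\big(\|P_{T^\perp}D\|_*+\eta+\omega\|D\|_*\big).\tag{4}$$

**(b)** Suppose (S) holds with $\lambda=\omega$, and some $G\in T$ satisfies
$$\operatorname{Re}\langle G,D\rangle=\|P_TD\|_*,\qquad \|G+Q\|\le1\ \text{ for all }Q\in T^\perp\text{ with }\|Q\|\le1.\tag{5}$$
With probability at least $1-2/n$, every $D^\omega$ obeys (3), with $\lambda=\omega$ and with $\|P_{T^\perp}D\|_*$ in place of $\operatorname{dist}(D,T)$.

Part (a) is useful for small weights. Its bias term cannot in general be reduced by more than a factor $O(\sqrt{\log n})$, as shown in §3. The quantity $\|P_{T^\perp}D\|_*$ equals $\tau$ if $\operatorname{rank}D\le\rho$. It is at most $2\tau$ if $P_T$ or $P_{T^\perp}$ contracts the nuclear norm, as happens for all four example subspaces of [1].

Condition (5) is a form of decomposability [13]. It holds, with $G=UV^*$, when $T=\{UA^*+BV^*\}$ is the tangent space at a truncated SVD $U\Sigma V^*$ of $D$.

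### Where the original proof fails

Appendix C.1 of [1] chooses norming matrices $G\in T$ and $Q\in T^\perp$ and uses
$$\|X\|_*\ge|\langle G+Q,X\rangle| .$$
This tacitly assumes that $\|G+Q\|\le1$. For $T=\mathbb CI_2$, $X=\operatorname{diag}(1,0)$, $G=I_2$ and $Q=\operatorname{diag}(1,-1)$, the inequality reads $1\ge2$.

The error also explains the choice of $\Phi$. Duality between quotient norms and subspace norms gives
$$\operatorname{dist}(X,S)=\max\{\operatorname{Re}\langle Y,X\rangle:\ Y\in S^\perp,\ \|Y\|\le1\}.\tag{6}$$
Hence $\Phi_\omega(X)$ is exactly the maximum of $\operatorname{Re}\langle G+Q,WX\rangle$ over contractions $G\in T$ and $Q\in T^\perp$. For this objective the faulty step becomes valid.

## 3. The counterexamples

**Proof of Theorem 1(a).** Put $s=q/(q+\omega(1-q))\in[0,1]$. Form $X$ from $D$ by replacing each unobserved $1$ with $(1-\omega)s$. Then $X$ is feasible. Its first $r$ diagonal entries have mean
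$$q+(1-q)(1-\omega)s=s,$$
so $P_TX=sD$. The matrix $WX=X-(1-\omega)sD$ is diagonal and nonnegative. Its nuclear norm is therefore its trace, $\omega rs$.

Write $P_TD^\omega=tD$. Since $\|D\|=1$,
$$\omega r|t|=|\langle D,WD^\omega\rangle|\le\|WD^\omega\|_*\le\omega rs .$$
Thus $\|D^\omega-D\|_F\ge|1-t|\,\|D\|_F\ge(1-s)\|D\|_F$, which is (2).

It remains to check the hypotheses of the Claim. Here $\rho=r$, $M_0=n/r$, $M_1=n^2/r^2$ and $\tau=0$. The two conditions become
$$\text{(I)}\quad p\ge c_0\ell^3/r,\quad \omega\le\log(2n)/r;\qquad\qquad
\text{(II)}\quad p\ge c_0\omega\ell^2,\quad(8r\ell)^{-1/2}\le\omega\le1 .$$
Fix any $c_0$. Take $n$ large and even, $p=1/2$, and any $r$ with $\ell^4\le r\le n$. Then $\omega=1/r$ satisfies (I), and $\omega=(8r\ell)^{-1/2}$ satisfies (II).

In both cases the Claim gives $D^\omega=D$ with probability tending to $1$. By (2), this requires $q=1$, which has probability at most $p^r=2^{-r}$. ∎

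**Proof of Theorem 1(b).** Let $\alpha_1,\dots,\alpha_n$ be the roots of $z^n=-1$, and $\beta_1,\dots,\beta_n$ the roots of $z^n=1$. Set
$$U_{ik}=\alpha_i^k/\sqrt n,\qquad V_{jk}=\beta_j^k/\sqrt n\qquad(0\le k<r).$$
If $|\Omega|<nr$, some row $i$ has fewer than $r$ observed entries. The polynomial
$$g(z)=\prod_{j:\,(i,j)\in\Omega}\frac{z-\beta_j}{\alpha_i-\beta_j}$$
has degree less than $r$. Let $x\in\mathbb C^r$ be its coefficient vector, and put $H=e_i(Vx)^*$. Since $(Vx)_j=g(\beta_j)/\sqrt n$, the matrix $H$ vanishes on $\Omega$. Also
$$\langle WH,WD\rangle=\omega^2\langle H,D\rangle=\omega^2(Ux)_i=\omega^2/\sqrt n>0 .$$
So for small $t>0$, the matrix $D-tH$ is feasible and $\|W(D-tH)\|_F<\|WD\|_F=\omega\sqrt r$.

The matrix $H$ and all elements of $T$ have the form $YV^*$. Hence $W(D-tH)$ has rank at most $r$, and
$$\|W(D-tH)\|_*\le\sqrt r\,\|W(D-tH)\|_F<\omega r=\|WD\|_* .\qquad∎$$

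**The bias in (4) is nearly sharp.** In Theorem 1(a), take $n$ large, $r=n$, $m=\lceil320n\ell\rceil$ and $0<\omega\le p$. Theorem 4(a) applies, and $p\le1/4$. Since $\mathbb Eq=p$, Markov's inequality gives $q\le2p$ with probability at least $1/2$. On that event (2) gives
$$\|D^\omega-D\|_F\ge\frac{\omega\sqrt n}{6p}=\frac{p^{-1/2}\,\omega\|D\|_*}{6\sqrt{pn}},\qquad\text{where } pn\le321\log n .$$

**The objective must change even at $\omega=1$.** Let $D=\operatorname{diag}(J,1)$, where $J$ is the all-ones matrix of order $n-1$, and let $T=\mathbb CD$. Then
$$\rho=2,\qquad M_0=\frac{n}{2(n-1)}\le1,\qquad M_1=\frac{n^2}{2((n-1)^2+1)}\le1 .$$
For large $n$, (II) holds with $\omega=1$ and $m=\lceil2c_0n\ell^2\rceil$. With probability $1-p\to1$ the last diagonal entry is unobserved, and setting it to zero lowers the nuclear norm. So an objective satisfying the Claim for all $T$ cannot reduce to $\|\cdot\|_*$ at $\omega=1$.

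## 4. The key estimate

We use the following published result.

**Matrix Bernstein inequality** (Tropp [14, Theorem 1.6]). Let $Y_a$ be finitely many independent, mean-zero random $k_1\times k_2$ matrices with $\|Y_a\|\le K$. Suppose that $\|\sum\mathbb EY_aY_a^*\|$ and $\|\sum\mathbb EY_a^*Y_a\|$ are at most $\sigma^2$. Then, for $t>0$,
$$\Pr\Big\{\Big\|\sum Y_a\Big\|\ge t\Big\}\le(k_1+k_2)\exp\Big(-\frac{t^2/2}{\sigma^2+Kt/3}\Big).$$

Below, $a$ ranges over the $N$ positions, and $E_a$ is the matrix unit at position $a$. A standard conditioning argument transfers the inequality to our sampling model.

**Lemma 5.** Let $Z_a$ be fixed matrices of a common size, at most $N\times N$. Suppose that $\|Z_a\|\le b$ and that $\|\sum Z_aZ_a^*\|$ and $\|\sum Z_a^*Z_a\|$ are at most $v$. If $p\ge20\ell\max\{v/t^2,\,b/t\}$, then with probability at least $1-1/n$,
$$\Big\|p^{-1}\sum_{a\in\Omega}Z_a-\sum_aZ_a\Big\|\le t .$$

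*Proof.* First include each position independently with probability $p$. Apply Bernstein's inequality to $Y_a=(p^{-1}\mathbf 1_{a\in\Omega}-1)Z_a$, with $K=b/p$ and $\sigma^2=v/p$. The failure probability is at most $2Ne^{-7.5\ell}\le2Nn^{-7}$.

Conditioning on $|\Omega|=m$ gives the uniform model. This event has probability at least $1/(N+1)$, since $m$ is a mode of the binomial law with parameters $N$ and $m/N$. Finally, $2N(N+1)\le4n^4\le n^6$. ∎

**Proposition 6.** Let $\lambda\ge0$ satisfy (S), and fix $G\in T$ with $\|G\|\le1$. With probability at least $1-2/n$, every matrix $H$ satisfies the following two inequalities, where $h=\operatorname{dist}(H,T)$ and $y=\|P_\Omega H\|_2$:
$$\|H\|_F\le3p^{-1/2}(y+h),\tag{7}$$
$$\lambda|\langle G,H\rangle|\le\tfrac12h+\Big(\tfrac14+2\lambda\sqrt{\rho/p}\Big)y.\tag{8}$$

*Proof.* Let $R=p^{-1}P_\Omega^*P_\Omega$ and $\delta=1/\max\{2,\,8\lambda\sqrt{\rho/p}\}$. Note that $\|G\|_F\le\sqrt\rho$. We apply Lemma 5 twice.

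First let $Z_a$ be the operator $X\mapsto\langle P_TE_a,X\rangle P_TE_a$ on $T$. These operators are positive semidefinite, sum to the identity of $T$, and have norm $\|P_TE_a\|_F^2\le M_1\rho/N$. So we may take $b=v=M_1\rho/N$. For $t=\delta$ the lemma requires
$$m\ge80\ell M_1\rho\qquad\text{and}\qquad m^2\ge1280\,\ell\lambda^2\rho^2M_1N,$$
and both follow from (S). We obtain
$$|\langle(R-I)X,X'\rangle|\le\delta\|X\|_F\|X'\|_F\qquad(X,X'\in T).\tag{9}$$
In particular, $\frac12\sqrt p\,\|X\|_F\le\|P_\Omega X\|_2\le2\sqrt p\,\|X\|_F$ for $X\in T$.

Next let $Z_a=\lambda G_aE_a$. The sums $\sum Z_aZ_a^*$ and $\sum Z_a^*Z_a$ are diagonal, and their entries are the squared row and column norms of $\lambda G$. So we may take $b=\lambda\rho\sqrt{M_1/N}$ and $v=\lambda^2M_0\rho/n_2$. By (S), the lemma applies with $t=1/4$ and gives
$$\lambda\|(R-I)G\|\le\tfrac14.\tag{10}$$

Assume (9) and (10). Write $H=A+B$ with $A\in T$ and $\|B\|_*=h$. Since $\|B\|_F\le h$,
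$$\|A\|_F\le2p^{-1/2}\|P_\Omega A\|_2\le2p^{-1/2}(y+h).$$
Adding $\|B\|_F$ proves (7). For (8), use the identity
$$\langle G,H\rangle=p^{-1}\langle P_\Omega G,P_\Omega H\rangle-\langle(R-I)G,A\rangle-\langle(R-I)G,B\rangle .$$
After multiplication by $\lambda$, the three terms have modulus at most
$$2\lambda\sqrt{\rho/p}\;y,\qquad \lambda\delta\sqrt\rho\,\|A\|_F\le\tfrac14(y+h),\qquad\tfrac14h,$$
respectively. These bounds add up to (8). ∎

Estimates of type (9) are standard [2, 4, 5, 9], and (10) follows Chen [6]. The use of $RG$ as an approximate dual certificate comes from [1], and the stability argument below follows the pattern of [3, 4]. Proposition 6 replaces the five-parameter certificate lemma of [1]. It also removes the need for symmetrization, chaining, covering numbers, empirical-process concentration and bounds on repeated samples.

## 5. Proofs of the corrected theorems

**Proof of Theorem 2.** By (6), choose $G\in T$ with $\|G\|\le1$ and $\operatorname{Re}\langle G,D\rangle=\operatorname{dist}(D,T^\perp)$. This choice does not depend on $\Omega$, so Proposition 6 applies. Put $\varepsilon=\operatorname{dist}(D,T)$ and $H=\widehat X-D$, so that $y\le2\eta$. By (6) and minimality,
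$$\operatorname{dist}(\widehat X,T)+\lambda\operatorname{Re}\langle G,\widehat X\rangle\le\Phi_\lambda(\widehat X)\le\Phi_\lambda(D)=\varepsilon+\lambda\operatorname{Re}\langle G,D\rangle .$$
Since $h\le\operatorname{dist}(\widehat X,T)+\varepsilon$, it follows that
$$h\le2\varepsilon+\lambda|\langle G,H\rangle|.\tag{11}$$
Now (8) gives $h\le4\varepsilon+(1+8\lambda\sqrt{\rho/p})\eta$, and (7) gives (3). ∎

**Proof of Theorem 4.** Put $H=D^\omega-D$, so that $y\le2\eta$.

(a) Apply Proposition 6 with $\lambda=0$ and $G=0$. For every $X$ we have $X-WX\in T$, so $\operatorname{dist}(X,T)\le\|WX\|_*$. Since $WD=\omega D+(1-\omega)P_{T^\perp}D$,
$$h\le\|WD^\omega\|_*+\|WD\|_*\le2\|WD\|_*\le2\omega\|D\|_*+2\|P_{T^\perp}D\|_* .$$
Now (7) gives (4).

(b) Taking $Q=0$ in (5) shows that $\|G\|\le1$. Put $\varepsilon=\|P_{T^\perp}D\|_*\ge\operatorname{dist}(D,T)$. By (5), (6) and minimality,
$$\operatorname{dist}(D^\omega,T)+\omega\operatorname{Re}\langle G,D^\omega\rangle\le\|WD^\omega\|_*\le\|WD\|_*\le\varepsilon+\omega\operatorname{Re}\langle G,D\rangle .$$
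This gives (11) with $\lambda=\omega$, and we conclude as before. ∎

**Proof of Corollary 3.** It suffices to check (S) at $\lambda=\omega$.

Under (I) we have $\omega^2N\le4M_1\ell^2$. Since $M_0\rho\le n_2$ and $2\ell\ge1$, each term of the maximum in (S) is at most $4M_1\rho\ell^2$. So $c_0=1280$ suffices.

Under (II), the last two terms of the maximum are at most $\max\{M_0,\sqrt{M_1}\}\,\omega n\rho$, and $c_0\ell\ge320$. For the first term, use $m\le n^2$ and $\omega^2\ge1/(8\rho\ell)$:
$$m\ge m^2/n^2\ge c_0^2M_1\omega^2\rho^2\ell^4\ge c_0^2M_1\rho\ell^3/8\ge320M_1\rho\ell .$$

It remains to compare (3) with (1). We have
$$\operatorname{dist}(D,T)\le\|D-P_TD_\rho\|_*\le\tau,\qquad p^{-1}\le2L^2,\qquad L\le f\,(L+\omega^{-1}).$$
The last inequality holds because either $f=1$ or $f/\omega=L$. Therefore (3) gives
$$\|\widehat X-D\|_F\le17f\,(L+\omega^{-1})(\tau+\eta)+48\lambda L^2\sqrt\rho\,\eta .$$
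This implies (1) when $\lambda\le f\omega$, and it gives the stated variant when $\lambda=\omega$.

Finally, under (I) we have $\omega^2\rho/p\le1/(320\ell)\le1/160$. Hence $24\lambda\sqrt{\rho/p}\le2$ for every $\lambda\le\omega$. The right side of (3) is then at most
$$12p^{-1/2}(\tau+\eta)\le17f\,(L+\omega^{-1})(\tau+\eta),$$
so (1) holds throughout $0<\lambda\le\omega$. ∎

## References

1. O. López, *Near-optimal weighted matrix completion*, arXiv:2203.16446; J. Mach. Learn. Res. 24(283) (2023), 1–40.
2. E. Candès and B. Recht, *Exact matrix completion via convex optimization*, Found. Comput. Math. 9 (2009).
3. E. Candès and Y. Plan, *Matrix completion with noise*, Proc. IEEE 98 (2010).
4. D. Gross, *Recovering low-rank matrices from few coefficients in any basis*, IEEE Trans. Inform. Theory 57 (2011).
5. B. Recht, *A simpler approach to matrix completion*, J. Mach. Learn. Res. 12 (2011).
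6. Y. Chen, *Incoherence-optimal matrix completion*, IEEE Trans. Inform. Theory 61 (2015).
7. E. Hariri, *Optimal matrix completion*, arXiv:2611.40571 (2026).
8. A. Eftekhari, D. Yang and M. Wakin, *Weighted matrix completion and recovery with prior subspace information*, IEEE Trans. Inform. Theory 64 (2018).
9. A. Cohen, M. Davenport and D. Leviatan, *On the stability and accuracy of least squares approximations*, Found. Comput. Math. 13 (2013).
10. K.-Y. Chiang, C.-J. Hsieh and I. Dhillon, *Matrix completion with noisy side information*, NIPS 2015.
11. A. Ledent, R. Alves and M. Kloft, *Orthogonal inductive matrix completion*, arXiv:2004.01653.
12. Y. Yang and C. Ma, *Sample-efficient inductive matrix completion with noise and inexact side-information*, arXiv:2605.17189 (2026).
13. S. Negahban, P. Ravikumar, M. Wainwright and B. Yu, *A unified framework for high-dimensional analysis of M-estimators with decomposable regularizers*, Statist. Sci. 27 (2012).
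14. J. Tropp, *User-friendly tail bounds for sums of random matrices*, Found. Comput. Math. 12 (2012).
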